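\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\title{A Simpler Strongly-Subquadratic $(3+\eps)$-Approximation\\
for the Fr\'echet Distance in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fr\'echet distance measures the similarity of two paths in a metric space.
For paths with $n$ and $m\le n$ pieces, van der Horst and Ophelders recently gave a
deterministic $3$-approximate decider that runs in $\tilde O(nm^{2/3})$ time, and
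derived a $(3+\eps)$-approximation algorithm from it.
We give a shorter, self-contained proof of both results. It covers the same continuous,
discrete and hybrid paths, within the same time and space bounds.

Their decider replaces parts of one path by subpaths of the other, called surrogates.
It then translates reachable intervals back through a stored matching.
We search for surrogates against the direction of propagation.
As a result, only finitely many points need translating, all known in advance, and
nothing is translated back.
This removes leftmost matchings, partial surrogates, the data structure that represents
a matching, and one of the two kinds of free space queries.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two paths by traversing both from start to end, keeping
the two moving points as close together as possible.
For polylines with $n$ and $m\le n$ vertices, Alt and Godau~\cite{AG} showed how to
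compare it to a given threshold in $O(nm)$ time.
Under the orthogonal vectors hypothesis, no strongly-subquadratic algorithm computes
it~\cite{Bri}, or approximates it within a constant factor below $3$~\cite{BOS}.

Cheng, Huang, and Zhang~\cite{CHZ} obtained the first constant factor in
strongly-subquadratic time, with a randomized $(7+\eps)$-approximation.
Liu and Wang~\cite{LW} lowered the factor to $5+\eps$, and Blank~\cite{Bla} reached
$3+\eps$ in $\tilde O(n+m^2)$ time.
Van der Horst and Ophelders~\cite{HO} reached $3+\eps$ deterministically in
$\tilde O(nm^{2/3})$ time, for a broad class of paths in arbitrary metric spaces.

Two later papers trade accuracy for speed.
Huang, Wang, and Zhang~\cite{HWZ} achieve a large constant factor in $O(n^{1+\eps})$ time.
Katz~\cite{Katz} gives a hierarchy of algorithms for the discrete distance in fixed
dimension. Its first level is another $(3+\eps)$-approximation, running in
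$\tilde O(n^{5/3})$ time.

\paragraph{Results.}
We reprove the main result of~\cite{HO} in full generality.
If a free space query takes $T_O$ time, our $3$-approximate decider uses
\[
  O\bigl(nm^{2/3}\,(T_O^3+T_O^2\log^2 m+T_O\log^3 m)^{1/3}\bigr)
\]
time and space (Theorem~\ref{thm:decider}).
This is the bound of~\cite{HO}, with $\log m$ in place of $\log n$.
The $(3+\eps)$-approximation follows in Theorem~\ref{thm:approx}.

We keep the outline of~\cite{HO}. The parameter space is cut into blocks, and each block
into horizontal strips. To cross a strip, we replace its part of one path by a nearby
subpath of the other path. We then consult a precomputed comparison of that other path
with itself.

The replacement changes the vertical coordinate, which makes the vertical sides of a block
the awkward case. The algorithms of~\cite{HO,HWZ,Katz} group matchings by the side where
they \emph{enter} a block. They must then recover the reachable part of the right side,
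either by mapping intervals back through a matching~\cite{HO,HWZ} or by a separate curve
simplification~\cite{Katz}.

We group matchings by the side where they \emph{leave}, and search for the replacements
from the top down. The vertical side is now part of the input, and it is described by
finitely many points. If we draw a grid line through each of them first, the search itself
reports their new coordinates. The output lies on the top side, where no coordinate has
changed.

Section~\ref{sec:surrogates} gives the search and Section~\ref{sec:decider} the decider.
Section~\ref{sec:approx} passes from deciding to approximating, using one lemma where
\cite{HO} uses eight.
We compare the proofs further, and credit their common ingredients, in
Section~\ref{sec:discussion}.

\section{Hybrid paths and matchings}

We use the model of~\cite{HO}, on a real RAM.
A \emph{hybrid $n$-path} in a metric space $(M,d)$ is a map $\sigma\colon X\to M$, where
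$X\subset\R$ is the union of $n$ compact intervals $X_i$ with disjoint interiors.
The restrictions to the $X_i$ are its \emph{pieces}, and their endpoints are its
\emph{breakpoints}.
A polyline has one piece per edge, and a point sequence has one singleton interval per point.
A \emph{gap} is a bounded component of $\R\setminus X$.
We write $\sigma[x,x']$ for the restriction to $X\cap[x,x']$.

The input consists of a hybrid $n$-path $\sigma\colon X\to M$ and a hybrid $m$-path
$\tau\colon Y\to M$.
By repeating a point if necessary, we assume that $2\le m\le n$ and that neither domain is a
single point.

\paragraph{Parameter space and matchings.}
The \emph{parameter space} $\D(\sigma,\tau)=X\times Y$ is ordered coordinatewise.
A \emph{rectangle} is the parameter space of two subpaths.
A \emph{matching} from $(x,y)$ to $(x',y')$, or between $\sigma[x,x']$ and $\tau[y,y']$, is a
compact chain in $\D(\sigma,\tau)$ whose projections are $X\cap[x,x']$ and $Y\cap[y,y']$.
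These chains are the images of the pairs of monotone surjections used in~\cite{HO}.
Matchings can be split at any of their points, and concatenated at a common endpoint.

\paragraph{Free space and Fr\'echet distance.}
A point $(x,y)$ is \emph{$\delta$-free} if $d(\sigma(x),\tau(y))\le\delta$. These points
form the \emph{free space} $\F_\delta(\sigma,\tau)$.
A \emph{$\delta$-matching} is a matching inside it.
If there is one from $p$ to $q$, we write $p\to_\delta q$ and say that $p$
\emph{$\delta$-reaches} $q$. We omit $\delta$ when it is clear.

The \emph{Fr\'echet distance} $\dF(\sigma,\tau)$ is the infimum of the values $\delta$ for
which $\sigma$ and $\tau$ have a $\delta$-matching.
For continuous pieces the infimum is attained, since the matchings form a compact set in the
Hausdorff metric.
For other paths we follow~\cite{HO} in reading $\dF(\sigma,\tau)\le\delta$ as the existence of
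a $\delta$-matching.

We need two standard facts, and check that they hold in the presence of gaps.

\begin{lemma}\label{lem:triangle}
If $\sigma$ and $\tau$ have a $\delta$-matching, and $\tau$ and $\rho$ have a
$\delta'$-matching, then $\sigma$ and $\rho$ have a $(\delta+\delta')$-matching.
\end{lemma}
\begin{proof}
Let $A_y$ and $B_y$ be the parameters of $\sigma$ and of $\rho$ that are matched to $y\in Y$.
Take the union over all $y$ of $(A_y\times\{\min B_y\})\cup(\{\max A_y\}\times B_y)$.
This is a chain of $(\delta+\delta')$-free points with the right projections.
It is closed: as $y'$ tends to $y$ from below or from above, the points for $y'$ tend to
$(\min A_y,\min B_y)$ or to $(\max A_y,\max B_y)$.
\end{proof}

\begin{lemma}\label{lem:crossing}
Suppose that $p\to_\delta q$ and $p'\to_\delta q'$, and that $p,p',q,q'$ occur in this order,
in either direction, around the boundary of a rectangle. Points may coincide.
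Then $p\to_\delta q'$.
\end{lemma}
\begin{proof}
In both matchings, join every two consecutive points by a segment.
This gives two continuous curves with alternating endpoints, so the curves intersect.
An added segment spans one gap of $X$, one gap of $Y$, or one of each.
Its interior therefore avoids $X\times Y$ and every other segment of this kind.
Hence the matchings themselves share a point, and we switch from one to the other there.
\end{proof}

\section{Input assumptions}

As in~\cite{HO}, we assume nothing about $(M,d)$ and instead restrict the free space.

\begin{property}\label{prop}
$\F_\delta(\sigma,\tau)$ has the \emph{free-reachability property} if $p\to_\delta q$ holds for
all $\delta$-free points $p\le q$ that lie in a common product $X_i\times Y_j$ of the domains of
two pieces.
\end{property}

The free points of $X_i\times Y_j$ on a horizontal or vertical line then form a segment.
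We assume a \emph{free space oracle} that reports this closed, possibly empty, segment in time
$T_O\ge1$.
The oracle of~\cite{HO} also answers queries about the boundary of the free space, which we do
not need.

\paragraph{The grid.}
The lines through the breakpoints cut $\D(\sigma,\tau)$ into at most $2n$ \emph{columns} and
$2m$ \emph{rows}.
A gap counts as a column or row of its own, consisting of its two bounding lines.
A \emph{cell} is the intersection of a column and a row, and its sides are \emph{edges}.
The free points of an edge form an interval of that edge, and each of them reaches the later ones.
Everything below remains valid if we add grid lines through further points of $X$ or $Y$, or
consider a row of height zero.

\begin{lemma}\label{lem:cell}
Under Property~\ref{prop}, every cell is of one of two types, which we can determine in $O(T_O)$
time. In an \emph{open} cell, $p\to_\delta q$ for all free points $p\le q$.
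In a \emph{blocked} cell, no point of the left or bottom edge reaches the top or right edge.
\end{lemma}
\begin{proof}
A cell inside a product of pieces is open.
So is the product of two gaps, since any two comparable corners form a matching.
By symmetry, it remains to consider a cell in which only the row is a gap.
Let $I$ and $I'$ be the free intervals of its bottom and top edge.
A point $u\in I$ reaches a point $v\in I'$ with $v\ge u$ if and only if $[u,v]$ meets
$I\cap I'$, that is, if and only if $I\cap I'\neq\emptyset$.
So the cell is open unless both intervals are nonempty and $I$ lies entirely left of $I'$.
In that case the free points of the left and bottom edge belong to $I$, and those of the top and
right edge to $I'$. The cell is then blocked.
\end{proof}

\paragraph{Sweeps.}
Lemma~\ref{lem:cell} lets us run the dynamic program of Alt and Godau~\cite{AG}.
A \emph{source} of a rectangle is a free point on its left or bottom side.
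Given a set of sources, the reachable points of an edge are its free points from some first one
onward.
In an open cell, a reachable point $p$ of the left or bottom edge reaches exactly the free points
$q\ge p$ of the top and right edge.
So the first reachable points of the latter edges follow from those of the former.

The \emph{forward sweep} applies this rule column by column, from left to right, in $O(T_O)$ time
per cell.
Its mirror image, the \emph{backward sweep}, is given free \emph{targets} on the top or right side.
It runs from right to left and finds the last point of each edge that reaches a target.
Each computed point stores a pointer to the point of the same cell from which it was derived.

\section{Computing surrogates}\label{sec:surrogates}

From here until Section~\ref{sub:together}, the names $\sigma$ and $\tau$ refer to short subpaths
of the input, and $\D(\sigma,\tau)$ has at most $b$ columns.
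Suppose that horizontal grid lines $y_0<\dots<y_k$, which include the bottom and top side, cut it
into $k\le b$ \emph{strips} of $O(s)$ rows each.

A \emph{surrogate} for strip $j$ is a subpath $\sigma[x,x']$ that has a $\delta$-matching with
$\tau[y_{j-1},y_j]$.
Of this matching we keep just one point $(z(y),y)$ on each horizontal grid line $y$ of the strip,
with $z(y_{j-1})=x$. Any matching and any choice of such points will do.

\begin{lemma}\label{lem:surrogates}
Let $\F_\delta(\sigma,\tau)$ satisfy Property~\ref{prop}.
In $O(T_O\,bs)$ time we can find an index $t\in\{0,\dots,k\}$ and surrogates for the strips
$t+1,\dots,k$, with the following guarantee.
If $t>0$, then no $\delta$-matching that ends on the top side meets the line $y_{t-1}$.
\end{lemma}
\begin{proof}
We treat the strips from top to bottom and compute column indices $i_k\ge i_{k-1}\ge\cdots$.
The invariant is that a $\delta$-matching ending on the top side can meet the line $y_j$ only in
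columns $1,\dots,i_j$.
Initially, $i_k$ is the last column.

In strip $j$, run the backward sweep on the columns $i_j,i_j-1,\dots$, taking all their free points
on the line $y_j$ as targets.
Stop after the first column in which a point of the line $y_{j-1}$ reaches a target, and call this
column $i_{j-1}$.
The pointers lead from that point to a target, one cell at a time, so they visit every horizontal
grid line of the strip. This gives a surrogate.

Suppose that a $\delta$-matching ending on the top side meets the line $y_{j-1}$ in a point $p$.
It later meets the line $y_j$, and by the invariant it does so in a target.
Hence $p$ lies in a column at which the sweep would stop.
This maintains the invariant. It also shows that we may return $t=j$ if the sweep runs out of
columns. If that never happens, we return $t=0$.

Consecutive sweeps share only one column index.
Together they therefore process at most $b+k\le 2b$ columns, of $O(s)$ cells each.
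\end{proof}

\section{An approximate decider}\label{sec:decider}

\begin{definition}
A \emph{decision instance} consists of two hybrid paths $\sigma,\tau$ and a value $\delta\ge0$ such
that $\F_\delta(\sigma,\tau)$, $\F_{2\delta}(\sigma,\sigma)$ and $\F_{2\delta}(\tau,\tau)$ satisfy
Property~\ref{prop} and have free space oracles.
A \emph{$3$-approximate decider} accepts every instance with $\dF(\sigma,\tau)\le\delta$, and
accepts only instances with $\dF(\sigma,\tau)\le3\delta$.
\end{definition}

We first preprocess a short path for exact comparisons with its own subpaths.
We then combine this with surrogates to cross one block, and finally apply the result to all blocks.

\subsection{A data structure for exact exit sets}

The \emph{exit set} of a set of sources consists of the first reachable point of each edge on the
top side of the rectangle.
In this subsection, ``free'' and ``reach'' refer to $\F_{2\delta}(\sigma,\sigma)$.
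A \emph{band} is a union of consecutive rows of $\D(\sigma,\sigma)$.

\begin{lemma}\label{lem:band}
Given the free intervals of its edges, a band of $h\le b$ rows can be preprocessed in $O(bh)$ time
so that the exit set of any $O(b)$ sources can be computed in $O(b\log b)$ time.
\end{lemma}
\begin{proof}
Identify the points of the top side with their first coordinates.
Let $\alpha(p)$ and $\beta(p)$ be the leftmost and rightmost of these points that $p$ reaches, or
$\infty$ and $-\infty$ if there are none.
Let $B$ be the set of points on the top side that are reachable from some point of the left or
bottom side. One forward sweep computes $B$, as one interval per edge.

A source $p$ reaches exactly the points of $B\cap[\alpha(p),\beta(p)]$.
Indeed, let $q$ be such a point, reachable from a source $p'$.
Order the sources down the left side and then along the bottom.
If $p'$ precedes $p$, apply Lemma~\ref{lem:crossing} to $p\to\alpha(p)$ and $p'\to q$.
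Otherwise, apply it to $p\to\beta(p)$ and $p'\to q$.
To answer a query, we therefore evaluate $\alpha$ and $\beta$ at the sources, sort the resulting
intervals, and intersect their union with $B$.

It remains to compute $\alpha$ on the left and bottom side.
Along the free interval of an edge, $\alpha$ is non-decreasing, since earlier points reach later
ones.
We store it as a list of subintervals, on each of which it is constant or the identity.
On the top side it is the identity. On the right side it is constant on each edge, and a scan down
that side finds these constants.

Now process the cells in the order of the backward sweep.
In a blocked cell, $\alpha=\infty$ on the left and bottom edge.
In an open cell, let $[a,a']$ be the free interval of the top edge.
Let $c$ be the value of $\alpha$ at the first free point of the right edge, or $\infty$ if there is
no such point.
A matching from the bottom edge passes through the top or right edge, so every free point $u$ of the
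bottom edge satisfies
\[
  \alpha_{\mathrm{bottom}}(u)=\min\bigl\{c,\ \alpha_{\mathrm{top}}(\max\{u,a\})\bigr\}.
\]
Here $\alpha_{\mathrm{top}}$ is $\infty$ beyond $a'$, and everywhere if the top edge has no free
point. A symmetric formula gives $\alpha$ on the left edge.

The formula extends a monotone function by constants, restricts it to a new interval, and caps it
at $c$.
So we can turn the list of the top edge into that of the bottom edge in place: we delete or shorten
entries at its two ends, and add $O(1)$ new ones.
Charging each deletion to the insertion of that entry gives $O(1)$ amortized time per cell.
At the end we copy the lists of the left and bottom side into arrays for binary search.

The function $-\beta$ is computed in the same way. It obeys the same formula, and on the top and
right side it is constant on the free interval of each edge.
\end{proof}

\begin{lemma}\label{lem:ds}
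We can preprocess $\sigma$ in $O(b^2(T_O+\log b))$ time for the following queries.
Given $x\le x'$ and $O(b)$ sources of $\D(\sigma,\sigma[x,x'])$, report their exit set in
$O(b(T_O+\log^2b))$ time.
\end{lemma}
\begin{proof}
Compute all free intervals in $O(T_O\,b^2)$ time.
For each power of two $h\le b$, cut $\D(\sigma,\sigma)$ into bands of $h$ rows and apply
Lemma~\ref{lem:band} to them. This takes $O(b^2)$ time per value of $h$.

A query rectangle splits into $O(\log b)$ of these bands and at most two partial rows.
Process these parts from bottom to top, using the forward sweep for a partial row.
The sources of a part are the exit set of the previous part and the given sources that lie in it.
\end{proof}

\subsection{Crossing a block}

We now return to $\D(\sigma,\tau)$, where we settle for an approximation.

\begin{definition}
Let $S$ be a set of points and $L$ a side of a rectangle.
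Let $E\subseteq L$ be a set of $\delta$-free points, with at most one in the interior of each edge.
Then $E$ is an \emph{approximate exit set} of $S$ on $L$ if
\begin{itemize}
\item every point of $E$ is $3\delta$-reachable from $S$, and
\item every point of $L$ that is $\delta$-reachable from $S$ is $\delta$-reachable from $E$.
\end{itemize}
\end{definition}

Both conditions survive repetition. The first does because $3\delta$-matchings can be concatenated.
The second does because a $\delta$-matching can be split where it meets $L$.
The next lemma is the only place where we lose accuracy.

\begin{lemma}\label{lem:strip}
Let $\sigma$ be preprocessed by Lemma~\ref{lem:ds}.
Suppose we are given a surrogate for a strip, and $O(b)$ sources of the strip that lie on horizontal
grid lines.
We can compute an approximate exit set of these sources on the top of the strip in
$O(b(T_O+\log^2b))$ time.
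\end{lemma}
\begin{proof}
Let $\sigma[x,x']$ be the surrogate and $y'$ the top line of the strip.
Move every source $(u,y)$ to $(u,z(y))$.
This point is $2\delta$-free and lies on the left or bottom side of $\D(\sigma,\sigma[x,x'])$.
Since $\sigma[z(y),x']$ and $\tau[y,y']$ have a $\delta$-matching, Lemma~\ref{lem:triangle} gives,
for every $v$,
\begin{equation}\label{eq:sandwich}
  (u,y)\to_\delta(v,y')
  \quad\Longrightarrow\quad
  (u,z(y))\to_{2\delta}(v,x')
  \quad\Longrightarrow\quad
  (u,y)\to_{3\delta}(v,y').
\end{equation}
The middle statement concerns $\D(\sigma,\sigma)$, and the other two concern $\D(\sigma,\tau)$.

Let $V$ be the set of values $v$ for which $(v,x')$ is $2\delta$-reachable from a moved source.
Let $W$ be the set of values $v$ for which $(v,y')$ is $\delta$-free.
For each column that meets $V\cap W$, we output $(v,y')$, where $v$ is the first value of $V\cap W$
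in that column.
By~\eqref{eq:sandwich}, these points are $3\delta$-reachable.
Also by~\eqref{eq:sandwich}, every $\delta$-reachable point $(v,y')$ has $v\in V\cap W$. It is
therefore $\delta$-reachable from the point output for its column.

One query to Lemma~\ref{lem:ds} gives the first value $v_0$ of $V$ in each column.
For $v\in W$, the point $(v,x')$ is $2\delta$-free, because $d(\sigma(x'),\tau(y'))\le\delta$.
So within the column, $V\cap W$ consists of the values of $W$ from $v_0$ onward, and we find the
first in $O(T_O)$ time.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\D(\sigma,\tau)$ have at most $b$ columns and $b$ rows, let $\sigma$ be preprocessed by
Lemma~\ref{lem:ds}, and let $s\ge1$ be an integer.
Let $S$ be a set of sources, with at most one in the interior of each edge.
We can compute an approximate exit set of $S$ on the top side in time
\[
  O\bigl(T_O\,bs+\lceil b/s\rceil\, b\,(T_O+\log^2b)\bigr).
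\]
\end{lemma}
\begin{proof}
Cut $\D(\sigma,\tau)$ into $k\le\lceil b/s\rceil$ strips of at most $s$ rows.
Add a horizontal grid line through every source, which at most doubles the number of rows in a strip.
Then apply Lemma~\ref{lem:surrogates}.

If $t=0$, let $E_0$ be the set of sources on the bottom side.
If $t>0$, discard all sources on or below the line $y_{t-1}$, as none of them $\delta$-reaches the
top side. In that case, let $E_t$ be the exact exit set of the remaining sources in strip $t$. The
forward sweep finds it in $O(T_O\,bs)$ time.

For $j=t+1,\dots,k$, obtain $E_j$ by applying Lemma~\ref{lem:strip} to $E_{j-1}$ together with the
sources on the left side of strip $j$.
A matching from a source to the line $y_j$ either starts on the left side of strip $j$ or meets the
line $y_{j-1}$.
By induction, $E_j$ is an approximate exit set of the remaining sources on the line $y_j$.
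We return $E_k$.
\end{proof}

\subsection{Combining the blocks}\label{sub:together}

Let $\sigma$ and $\tau$ again denote the whole input, and let $o$ be the bottom-left corner of
$\D(\sigma,\tau)$. If $o$ is not $\delta$-free, we reject.
Otherwise, we cut both paths at breakpoints into subpaths that span $b$ columns or rows each, except
that the last may span fewer. We preprocess every subpath by Lemma~\ref{lem:ds}.
The cuts divide $\D(\sigma,\tau)$ into \emph{blocks}, which we visit column by column, from bottom
to top.

The only source of the first block is $o$.
The sources of any other block are the sets computed on its left and bottom side by its neighbors.
We apply Lemma~\ref{lem:block} to get a set on the top side. We apply it once more, with $\sigma$
and $\tau$ exchanged, to get a set on the right side.

A matching from $o$ to a later block meets a side that this block shares with its left or lower
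neighbor.
By induction, every computed set is therefore an approximate exit set of $\{o\}$.
We accept if the top-right corner is $\delta$-reachable from the set on the top side of the last
block, which a scan along that side decides.
Thus we accept if $o$ can $\delta$-reach that corner, and only if it can $3\delta$-reach it.

To bound the running time, write $P=T_O+\log m$ and $Q=T_O+\log^2m$, and choose
\[
  b=\bigl\lceil (m^2\,T_OQ/P^2)^{1/3}\bigr\rceil,
  \qquad
  s=\bigl\lceil (bQ/T_O)^{1/2}\bigr\rceil .
\]
Since $1/2\le T_OQ/P^2\le\log m$, we have $b=\Omega(m^{2/3})$ and $b=O(m)$.
In particular, $\log b=O(\log m)$ and $Q/T_O=O(b)$.
Preprocessing takes $O(nbP)$ time in total.
There are $O(nm/b^2)$ blocks, and each takes $O(b^{3/2}\sqrt{T_OQ})$ time.
The total is
\[
  O\bigl(nbP+nm\sqrt{T_OQ/b}\bigr)=O\bigl(nm^{2/3}(T_OPQ)^{1/3}\bigr),
\]
which also bounds the space. Expanding the product gives the main result.

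\begin{theorem}\label{thm:decider}
For hybrid $n$- and $m$-paths with $m\le n$, there is a deterministic $3$-approximate decider that
uses $O\bigl(nm^{2/3}(T_O^3+T_O^2\log^2m+T_O\log^3m)^{1/3}\bigr)$ time and space.
\end{theorem}

\section{Approximating the Fr\'echet distance}\label{sec:approx}

To approximate the distance itself, we make the same further assumptions as~\cite{HO}.
The \emph{length} of a hybrid path is the supremum of $\sum_i d(\sigma(x_i),\sigma(x_{i+1}))$ over
finite increasing sequences of parameters, so it includes the jumps across gaps.
A piece is \emph{$r$-shortest} if its length exceeds the distance between its endpoints by at
most~$r$. By the triangle inequality, every part of such a piece is $r$-shortest too.
In this section we assume the following.
\begin{itemize}
\item All pieces are continuous and $r$-shortest, and $(\sigma,\tau,\delta)$ is a decision instance
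for every $\delta\ge0$.
\item In $T_L\ge1$ time, a \emph{length oracle} reports the length of the prefix up to a given
breakpoint, or finds a parameter in a given piece with a given prefix length.
\item In $T_D\ge1$ time, a \emph{distance oracle} reports $d(\sigma(x),\tau(y))$.
\end{itemize}
We abbreviate $\dF=\dF(\sigma,\tau)$.

\subsection{A coarse estimate}

\begin{lemma}\label{lem:estimate}
In $O((T_L+T_D)\,n)$ time we can compute a value $\delta^+$ with
$\dF\le\delta^+\le(8n+1)\dF+2nr$.
\end{lemma}
\begin{proof}
Reparameterize both paths by prefix length.
This change of parameter is continuous and monotone, and it only identifies parameters that give the
same point of $M$. It therefore preserves $\dF$ and Property~\ref{prop}.
The length oracle supplies the new breakpoints and translates new parameters into old ones.
Both paths are now $1$-Lipschitz.

Fix a $\dF$-matching $\pi$ of the two paths, and put $\gamma=4n\dF+nr$.
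We claim that $|x-y|\le\gamma$ for all $(x,y)\in\pi$.
The breakpoints before $x$, followed by $x$, form a sequence of at most $2n$ steps on $\sigma$.
The distances covered by these steps sum to at least $x-nr$.
Replace the points by partners under $\pi$, chosen in order on $\tau[0,y]$.
Each distance drops by at most $2\dF$, and the new sum is at most $y$.
Hence $x-y\le\gamma$, and symmetrically $y-x\le\gamma$.

Let $f(t)$ and $g(t)$ be the points of $X$ and of $Y$ nearest to $t$, taking the smaller one in a
tie. Both maps are non-decreasing, so the closure $N$ of $\{(f(t),g(t)):t\in X\cup Y\}$ is a matching
between $\sigma$ and $\tau$.
For $(x,y)\in\pi$ we have $|g(x)-x|\le|y-x|\le\gamma$. Thus $|g(x)-y|\le2\gamma$, and
$d(\sigma(x),\tau(g(x)))\le\dF+2\gamma$.
By symmetry and continuity, $N$ is a $(\dF+2\gamma)$-matching.

Let $K$ consist of the first and the last point of $N$ on every grid line.
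The maps $f$ and $g$ are linear between breakpoints and midpoints of gaps, so merging these values
yields $K$ in $O(n)$ time.
Let $\delta^+$ be the maximum of $d(\sigma(x),\tau(y))$ over $(x,y)\in K$.
Then $\delta^+\le\dF+2\gamma$, which is the claimed upper bound.

Two consecutive points of $K$ lie in a common cell.
If they are at opposite ends of a gap, they are also consecutive in $N$, and form a
$\delta^+$-matching by themselves.
Otherwise they lie in a product of two pieces, and Property~\ref{prop} joins them by a
$\delta^+$-matching.
Concatenating these matchings shows that $\dF\le\delta^+$.
\end{proof}

\subsection{Searching with the decider}

Let $0<\eps\le1$. If $\delta^+=0$, we return $0$.
Otherwise, put $\delta_i=\delta^+(1+\eps/3)^{-i}$.
The decider accepts $\delta_0$, and rejects $\delta_i$ whenever $3\delta_i<\dF$.
By Lemma~\ref{lem:estimate}, the latter holds for all $i\ge I$, for some
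$I=O(\frac1\eps\log(n+r/\dF))$.

We find a rejected index by doubling. We then bisect, always keeping an accepted lower end and a
rejected upper end.
After $O(\log I)$ calls we have an accepted $\delta_i$ and a rejected $\delta_{i+1}$.
We return $3\delta_i$, which satisfies
\[
  \dF\le3\delta_i=(3+\eps)\,\delta_{i+1}<(3+\eps)\,\dF .
\]

\begin{theorem}\label{thm:approx}
Let $T$ be the bound of Theorem~\ref{thm:decider}.
Under the assumptions of this section, we can compute a $(3+\eps)$-approximation of
$\dF(\sigma,\tau)$ in $O(T)$ space and
\[
  O\Bigl(T\cdot\log\Bigl(\frac1\eps\log\Bigl(n+\frac{r}{\dF(\sigma,\tau)}\Bigr)\Bigr)
  +(T_L+T_D)\,n\Bigr)
\]
time. For $r=0$, the fraction $r/\dF(\sigma,\tau)$ is read as $0$.
\end{theorem}

For polylines and point sequences in $(\R^d,L_p)$, we have $r=0$.
The free space in a product of two pieces is convex, so Property~\ref{prop} holds.
As in~\cite{HO}, we count $O(d)$ time per oracle query, after $O(nd)$ preprocessing.

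\begin{corollary}
For constant $d$ and $p\ge1$, the continuous and the discrete Fr\'echet distance between polylines in
$(\R^d,L_p)$ with $n$ and $m\le n$ vertices can be $(3+\eps)$-approximated in
$O(nm^{2/3}\log m\cdot\log(\frac1\eps\log n))$ time.
\end{corollary}

The applications in~\cite[Section~6.3]{HO} to simple polygons and to the real line use the decider
and the search only as black boxes, so our versions can be substituted there.

\section{Discussion}\label{sec:discussion}

The closest earlier work is~\cite{HO}.
From it we take the model, the comparison of each subpath with itself at threshold $2\delta$, the
dyadic bands, and the amortization of the search for surrogates.
The idea of estimating the distance by matching prefix lengths is also theirs.
The division into blocks and the use of surrogates go back to~\cite{CHZ}, and dyadic tables appear
in~\cite{LW} as well.

Describing reachability by first and last exits is due to Alt and Godau~\cite{AG}; see~\cite{BKS} for
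the discrete case.
Related ways to compute this information appear in the free-space map of Maheshwari et
al.~\cite{MSSZ} and in the label propagation of~\cite{HWZ}.
Moving individual sources to a substitute curve also occurs in~\cite{Katz}, for a simplification of a
discrete curve.

What is new is the reversal in Lemmas~\ref{lem:surrogates} and~\ref{lem:strip}, and the machinery
that it makes unnecessary.
In~\cite{HO}, the heights to be translated are outputs, which are unknown when the surrogate is found.
That proof therefore fixes leftmost matchings, describes their shape inside cells using the boundary of
the free space, and stores them for later queries.
It also needs a partial surrogate for the strip in which the search ends.
Here the heights are inputs, so one point per grid line of an arbitrary matching suffices, and the
strip in which the search ends is simply swept.

Two further steps are shorter.
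Lemma~\ref{lem:band} builds each table by a direct recurrence, with no merging of reachability maps.
Lemma~\ref{lem:estimate} evaluates one explicit matching, with no need to optimize over near-diagonal
matchings or to compute a Hausdorff distance.

We have not revisited the time--space trade-offs of~\cite[Section~5.4]{HO}.
Our argument also leaves open whether factor $3$ can be achieved with an exponent below $5/3$ when
$m=n$.

\end{document}
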